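\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\la}{\Lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\SB}{\mathcal{S}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\bil}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\domdim}{dom.dim}

\begin{document}

\title[Rigid modules via restriction]{Rigid modules over preprojective algebras via restriction to the path algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

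\begin{abstract}
We give a short proof of the theorems of Gei\ss, Leclerc and Schr\"oer on maximal rigid modules over a preprojective algebra of Dynkin type and on their mutations. It uses only selfinjectivity, Gabriel's theorem and Crawley-Boevey's dimension formula. The main tool is the class of exact sequences which split over the path algebra. We also deduce their application to cluster monomials and the dual semicanonical basis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
The preprojective algebra $\la$ of a Dynkin quiver $Q$ links two descriptions of the coordinate ring $\C[N]$ of a maximal unipotent group. Its module varieties give the dual $\SB^*$ of Lusztig's semicanonical basis \cite{Lu}. Its maximal rigid modules model the cluster structure of Berenstein, Fomin and Zelevinsky \cite{BFZ}. This second fact is due to Gei\ss, Leclerc and Schr\"oer \cite{GLS}. They determined the homological properties of the endomorphism algebras of these modules, proved that their quivers obey the mutation rule of \cite{FZ}, and concluded that the cluster monomials lie in $\SB^*$.

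\subsection{}
The proof in \cite{GLS} starts from a bound on the number of summands of a rigid module \cite{GS}, and from one module which attains the bound and whose quiver is known \cite{GLS2}. Derived equivalences and Iyama's higher Auslander theory \cite{Iy} carry the information to all other maximal rigid modules. Loops and $2$-cycles are excluded by theorems of Igusa \cite{Ig} and Lenzing \cite{Le}.

Several steps have since been shortened and generalized. In a $2$-Calabi--Yau category with a cluster tilting object, every maximal rigid object is cluster tilting \cite[Theorem II.1.8]{BIRS}, \cite{ZZ}. The mutation rule holds there once loops and $2$-cycles are excluded \cite[Theorem II.1.6]{BIRS}, \cite{Pa}. To exclude them one still passes through finite global dimension and the Igusa--Lenzing theorems, see \cite[Proposition 5.16]{Pr}. A first cluster tilting object must be supplied separately, see \cite{BIRS} and \cite[Section 3]{CIM}.

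\subsection{}
We use none of these results, and no triangulated category. Instead we restrict modules to the path algebra $H$ of $Q$. The proof has three steps.

First, rigidity can be tested on the extensions which split over $H$, and these behave like extensions over a hereditary algebra. One universal extension then completes any rigid module to a maximal $1$-orthogonal one.

Secondly, let $T$ be maximal rigid. The restrictions of its summands span the split Grothendieck group of $H$, while every trace on $\End_\la(T)$ is determined by a trace on $\md(H)$. By Gabriel's theorem, these two facts bound the number of summands from below and from above by the same number. The resulting equality is also what excludes loops and $2$-cycles.

Thirdly, every basic maximal rigid module gives a basis of this one Grothendieck group, and the columns of its exchange matrix are, up to sign, vectors of the dual basis. Matrix mutation is then a change of basis.

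\subsection{}
Most of the tools have been used before. Lemma \ref{relative} is due to Oppermann, Reiten and Thomas \cite[Section 3]{ORT}, and rests on the tensor algebra description of $\la$, see \cite{Ri}. Lemma \ref{half} is the numerical form of an exact sequence of Aizenbud and Lapid \cite{AL}. Exchange sequences which split over $H$ appear in \cite[Section 15]{GLS4}. That the induced modules form a cluster tilting subcategory is known \cite[Section 3]{CIM}.

Section \ref{orth} adapts Bongartz's completion argument \cite{Bo}; for related versions see \cite[Appendix A]{SR} and \cite{GNP}. Extending a Hattori--Stallings trace along resolutions is Lenzing's method \cite{Le}. The use of commutators against $2$-cycles and the exchange sequences of Section \ref{exchange} follow \cite{GLS}, with shorter proofs. For mutation as a change of basis see \cite{BFZ}, \cite{GLS}, \cite{FG} and \cite{Pa}. What we believe to be new is the comparison with traces on $\md(H)$ in Proposition \ref{count}, and the short proof obtained by combining it with these tools.

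\section{Main results}

\subsection{}
Let $K$ be an algebraically closed field, and let $Q$ be a connected quiver of type $\mathbb A$, $\mathbb D$ or $\mathbb E$ with $n\ge2$ vertices and $r$ positive roots. Put
\[
H=KQ,\qquad \la=K\overline Q/(c),\qquad c=\sum_{\alpha}(\alpha^*\alpha-\alpha\alpha^*),
\]
where $\overline Q$ has a reversed arrow $\alpha^*$ in addition to each arrow $\alpha$ of $Q$. Modules are finite-dimensional left modules, and maps are composed from right to left. Without a subscript, $\Hom$, $\End$ and $\Ext$ refer to $\la$. We write $\add(T)$ for the category of summands of finite sums of copies of $T$, and $\Sigma(T)$ for the number of its indecomposable objects up to isomorphism.

A $\la$-module $T$ is \emph{rigid} if $\Ext^1(T,T)=0$. A rigid module $T$ is \emph{complete} if $\Sigma(T)=r$, and \emph{maximal} if $T\oplus X$ is rigid only for $X\in\add(T)$. A module $T$ is \emph{maximal $1$-orthogonal}, or cluster tilting, if
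\[
\add(T)=\{X\mid \Ext^1(T,X)=0\}=\{X\mid \Ext^1(X,T)=0\}.
\]
Let $\Gamma_T$ be the quiver of $\End(T)$. Its vertices are the indecomposable summands $T_i$, and its arrows $i\to j$ represent a basis of the space of irreducible maps $T_i\to T_j$ in $\add(T)$.

\begin{Thm}[{\cite[Theorem 2.2]{GLS}}]\label{main1}
The maximal rigid, the complete rigid and the maximal $1$-orthogonal $\la$-modules coincide. For such a module $T$,
\[
\gldim\End(T)=\domdim\End(T)=3,
\]
and $\Gamma_T$ has no sinks, sources, loops or $2$-cycles.
\end{Thm}

Here the dominant dimension of an algebra is the first degree in which the minimal injective resolution of the regular module has a non-projective term. The theorem is Morita invariant, so we may take $T$ to be basic.

\subsection{}
Let $T=T_1\oplus\dots\oplus T_r$ be basic maximal rigid, with the $n$ projective summands listed last. Define an $r\times(r-n)$-matrix $B(T)^\circ=(b_{ij})$ by
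\[
b_{ij}=\#\{j\to i\text{ in }\Gamma_T\}-\#\{i\to j\text{ in }\Gamma_T\}.
\]
For $k\le r-n$, its \emph{mutation} $\mu_k(B(T)^\circ)$ has entries $-b_{ij}$ if $k\in\{i,j\}$, and
\begin{equation}\label{FZrule}
b_{ij}+\tfrac12\bigl(|b_{ik}|b_{kj}+b_{ik}|b_{kj}|\bigr)
\end{equation}
otherwise. Let $T_k^*$ be the cokernel of a minimal left $\add(T/T_k)$-approximation of $T_k$, and let $\mu_k(T)$ be obtained from $T$ by replacing $T_k$ with $T_k^*$.

\begin{Thm}[{\cite[Theorem 2.6]{GLS}}]\label{main2}
The module $\mu_k(T)$ is basic maximal rigid, and $B(\mu_k(T))^\circ=\mu_k(B(T)^\circ)$.
\end{Thm}

\subsection{}
For $K=\C$, let $N$ be a maximal unipotent subgroup of a simple Lie group of the type of $Q$. Evaluating Lusztig's constructible functions at a $\la$-module $X$ defines an element $\varphi_X\in\C[N]$. Put $\xb(T)=(\varphi_{T_1},\dots,\varphi_{T_r})$. Let $\mathcal T^\circ$ be the graph whose vertices are the isomorphism classes of modules reached by mutations from the initial module $T_Q$ of \cite{GLS2}, and whose edges are the mutations.

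\begin{Cor}[{\cite[Theorem 2.8]{GLS}}]\label{main3}
The assignment $T\mapsto(\xb(T),B(T)^\circ)$ is an isomorphism from $\mathcal T^\circ$ to the exchange graph of $\C[N]$. Every cluster monomial lies in $\SB^*$.
\end{Cor}

As in \cite{GLS}, this application takes the initial seed and the multiplication formulas for the $\varphi_X$ from other papers. We state these inputs in Section \ref{cluster}. They play no part in the two theorems.

\subsection{}
Section \ref{prelim} sets up the restriction to $H$. The equivalences in Theorem \ref{main1} are proved in Sections \ref{orth} and \ref{traces}. Section \ref{exchange} constructs the exchange sequences, and Section \ref{endo} completes the proof of Theorem \ref{main1}. Theorem \ref{main2} is proved in Section \ref{matrices}, and Corollary \ref{main3} in Section \ref{cluster}.

\section{Preliminary results}\label{prelim}

\subsection{Classical facts}
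Besides basic homological algebra and the language of approximations \cite{ARS}, we use the following three facts.
\begin{itemize}
\item The algebra $\la$ is finite-dimensional and selfinjective.
\item Up to isomorphism there are exactly $r$ indecomposable $H$-modules $M_1,\dots,M_r$, and $\End_H(M_i)=K$ for each $i$ \cite{Ga}, \cite[Chapter VIII]{ARS}.
\item Let $\chi(X,Y)=\dim\Hom_H(X,Y)-\dim\Ext^1_H(X,Y)$. By \cite[Lemma 1]{CB}, any two $\la$-modules satisfy
\begin{equation}\label{CB}
\dim\Ext^1(X,Y)=\dim\Hom(X,Y)+\dim\Hom(Y,X)-\chi(X,Y)-\chi(Y,X).
\end{equation}
\end{itemize}
In particular $\dim\Ext^1(X,Y)=\dim\Ext^1(Y,X)$, which we use without further comment.

\subsection{$Q$-split sequences}
An exact sequence of $\la$-modules is \emph{$Q$-split} if it splits over $H$. The $Q$-split extensions form a subfunctor $\cE(X,Y)\subseteq\Ext^1(X,Y)$.

The relation $c$ is linear in the arrows $\alpha^*$. Hence $\la$ is the tensor algebra over $H$ of the bimodule $\Theta$ generated by the $\alpha^*$ subject to $c=0$. For an $H$-module $M$ put
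\[
\theta M=\Theta\otimes_HM,\qquad FM=\la\otimes_HM=M\oplus\theta M\oplus\theta^2M\oplus\cdots.
\]
The functor $F$ is left adjoint to restriction. For every $\la$-module $X$ there is a natural $Q$-split sequence
\begin{equation}\label{standard}
0\to F\theta X\xrightarrow{\ d\ }FX\to X\to0,
\qquad d(\lambda\otimes u\otimes x)=\lambda u\otimes x-\lambda\otimes ux.
\end{equation}
Indeed, the multiplication $FX\to X$ kills the image of $d$ and is split over $H$ by $x\mapsto1\otimes x$. Moreover, $d$ followed by the projection onto $\bigoplus_{j\ge1}\theta^jX$ is the identity plus a map which lowers $j$, so it is bijective.

\begin{Lem}\label{relative}
There is a natural exact sequence
\begin{equation}\label{four}
0\to\Hom(X,Y)\to\Hom_H(X,Y)\to\Hom_H(\theta X,Y)\to\cE(X,Y)\to0.
\end{equation}
The functor $\cE$ is right exact in each variable on $Q$-split sequences, and $\cE(FM,-)=0$ for every $H$-module $M$.
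\end{Lem}

\begin{proof}
By adjunction, an extension of $X$ by $Y$ is $Q$-split if and only if $FX\to X$ lifts to its middle term. So $\cE(X,Y)$ is the kernel of $\Ext^1(X,Y)\to\Ext^1(FX,Y)$, and applying $\Hom(-,Y)$ to \eqref{standard} gives \eqref{four}. The two middle terms of \eqref{four} are exact in each variable on $Q$-split sequences, so the cokernel is right exact. By adjunction again, a $Q$-split epimorphism onto $FM$ splits.
\end{proof}

\begin{Lem}\label{half}
For all $\la$-modules $X$ and $Y$ we have
\begin{align}
\dim\Hom(X,Y)-\dim\cE(X,Y)&=\dim\Hom_H(X,Y)-\dim\Ext^1_H(Y,X),\label{form}\\
\dim\Ext^1(X,Y)&=\dim\cE(X,Y)+\dim\cE(Y,X).\label{sum}
\end{align}
In particular, $X$ is rigid if and only if $\cE(X,X)=0$.
\end{Lem}

\begin{proof}
By the presentation of $\Theta$, the space $\Hom_H(\theta X,Y)$ is the kernel of
\[
\bigoplus_{\alpha\colon i\to j}\Hom_K(X_j,Y_i)\to\bigoplus_i\Hom_K(X_i,Y_i),
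\qquad (y_\alpha)\mapsto\sum_\alpha(y_\alpha X_\alpha-Y_\alpha y_\alpha).
\]
Under the trace pairings, the transpose of this map is $(g_i)\mapsto(X_\alpha g_i-g_jY_\alpha)_{\alpha\colon i\to j}$, whose cokernel is $\Ext^1_H(Y,X)$. Thus \eqref{form} follows from \eqref{four}. Add \eqref{form} for $(X,Y)$ and for $(Y,X)$, and compare with \eqref{CB}, to get \eqref{sum}.
\end{proof}

Let $G$ be the split Grothendieck group of $\md(H)$, that is, the free abelian group on $[M_1],\dots,[M_r]$. For a $\la$-module $X$, let $[X]\in G$ be the class of its restriction. This class is additive on $Q$-split sequences. The right-hand side of \eqref{form} defines a bilinear form $\bil{[X],[Y]}$ on $G$.

\section{Maximal $1$-orthogonal modules}\label{orth}

\begin{Lem}\label{bongartz}
For every rigid $\la$-module $R$ and every $H$-module $M$ there is a $Q$-split sequence
\[
0\to FM\to U\to R^m\to0
\]
such that $R\oplus U$ is rigid.
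\end{Lem}

\begin{proof}
Take the extension whose $m$ components form a basis of $\cE(R,FM)$. Every element of $\cE(R,FM)$ is a pullback of it, and so maps to zero in $\cE(R,U)$. Since $\cE(R,R^m)=0$, Lemma \ref{relative} gives $\cE(R,U)=0$. Now $\cE(-,R\oplus U)$ vanishes on $R^m$ and on $FM$, hence on $U$. By Lemma \ref{half}, $R\oplus U$ is rigid.
\end{proof}

\begin{Prop}\label{completion}
Every rigid module is a summand of a maximal $1$-orthogonal module. A module is maximal rigid if and only if it is maximal $1$-orthogonal.
\end{Prop}

\begin{proof}
Let $R$ be rigid. Apply Lemma \ref{bongartz} with $M=M_1\oplus\dots\oplus M_r$ and put $T=R\oplus U$. Suppose that $\Ext^1(T,X)=0$, and let $p\colon T'\to X$ be a right $\add(T)$-approximation.

Every map $FM\to X$ extends to $U$, because $\Ext^1(R,X)=0$, and so it factors through $p$. As $FX\in\add(FM)$, the $Q$-split epimorphism $FX\to X$ factors through $p$. Hence we have a $Q$-split sequence
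\[
0\to Y\to T'\xrightarrow{\ p\ }X\to0.
\]
Since $p$ is an approximation and $T$ is rigid, $\Ext^1(T,Y)=0$. The same argument therefore gives a $Q$-split epimorphism $T''\to Y$ with $T''\in\add(T)$. By Lemma \ref{relative}, $\cE(X,Y)$ is a quotient of $\cE(X,T'')=0$. So $p$ splits and $X\in\add(T)$. Thus $T$ is maximal $1$-orthogonal.

If $R$ is maximal rigid, then $\add(R)=\add(T)$. Conversely, a maximal $1$-orthogonal module is maximal rigid by definition.
\end{proof}

Let $T$ be maximal rigid, so that $\la\in\add(T)$. A left $\add(T)$-approximation $X\to T'$ of any module $X$ is injective, since $\la$ is selfinjective. Its cokernel $T''$ satisfies $\Ext^1(T'',T)=0$. Thus every $X$ has a \emph{coresolution}, by which we mean an exact sequence
\begin{equation}\label{cores}
0\to X\to T'\to T''\to0,\qquad T',T''\in\add(T).
\end{equation}

\section{Traces and the number of summands}\label{traces}

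\subsection{}
A \emph{trace} on an additive $K$-category is a family of linear forms $t$ on its endomorphism spaces such that $t(fg)=t(gf)$ for all $f\colon X\to Y$ and $g\colon Y\to X$. The trace of an endomorphism of a direct sum is the sum of the traces of its diagonal entries. So the traces on $\add(T)$ correspond to the linear forms on $A/[A,A]$, where $A=\End(T)$ and $[A,A]$ is the linear span of the commutators.

\begin{Prop}\label{count}
Let $T$ be basic maximal rigid and $A=\End(T)$. Then $\Sigma(T)=r$, the classes $[T_i]$ form a basis of $G$, and $\rad A=[A,A]$.
\end{Prop}

\begin{proof}
Apply Lemma \ref{bongartz} with $R=T$. By maximality $U\in\add(T)$, so $[FM]$ lies in the span of the $[T_i]$ for every $H$-module $M$. Since $[M]=[FM]-[F\theta M]$, the $[T_i]$ span $G$. As $A/\rad A$ is a product of copies of $K$, we have $[A,A]\subseteq\rad A$. Hence
\[
r\le\Sigma(T)=\dim A/\rad A\le\dim A/[A,A].
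\]
It remains to show that the space of traces on $\add(T)$ has dimension at most $r$.

Let $t$ be such a trace. Since $T$ is rigid, any homomorphism $f$ of $\la$-modules extends to a morphism $(f,f',f'')$ between given coresolutions. For an endomorphism, use the same coresolution on both sides and put
\[
\hat t(f)=t(f')-t(f'').
\]
Two choices of $(f',f'')$ differ by $(hp,ph)$, where $p\colon T'\to T''$ is the map in \eqref{cores} and $h\colon T''\to T'$. So the choice does not matter. Composing extensions shows that $\hat t(fg)=\hat t(gf)$ for $f\colon X\to Y$ and $g\colon Y\to X$, whichever coresolutions are used for $X$ and $Y$. Taking $g$ to be an identity map, we see that $\hat t$ is independent of the coresolution. Thus $\hat t$ is a trace on $\md(\la)$.

We claim that for $X\in\add(T)$ and $f\in\End(X)$,
\begin{equation}\label{recover}
t(f)=\hat t(Ff)-\hat t(F\theta f).
\end{equation}
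Choose a coresolution $0\to FX\to T'\to T''\to0$, and extend $Ff$ to $(Ff,g',g'')$. Regard $F\theta X$ as a submodule of $FX$ by \eqref{standard}, and put $Z=T'/F\theta X$. The sequence $0\to X\to Z\to T''\to0$ splits because $T$ is rigid. Hence
\[
0\to F\theta X\to T'\to Z\to0
\]
is a coresolution. By the naturality of \eqref{standard}, $g'$ restricts to $F\theta f$, and it induces a triangular endomorphism of $Z\cong X\oplus T''$ with diagonal entries $f$ and $g''$. Therefore $\hat t(F\theta f)=t(g')-t(f)-t(g'')$, which is \eqref{recover}.

By \eqref{recover}, the linear map $t\mapsto\hat t\circ F$ embeds the traces on $\add(T)$ into the traces on $\md(H)$. Since $\End_H(M_i)=K$, a trace on $\md(H)$ is determined by its values on the identity maps of $M_1,\dots,M_r$. This gives the required bound.
\end{proof}

By Propositions \ref{completion} and \ref{count}, every rigid module is a summand of a maximal rigid module $T$, and $\Sigma(T)=r$. So the complete rigid modules are exactly the maximal ones. This proves the equivalences in Theorem \ref{main1}.

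\subsection{}
From now on $T=T_1\oplus\dots\oplus T_r$ is basic maximal rigid. Write $A=\End(T)=K\Gamma_T/I$, where $I\subseteq J^2$ and $J$ is the ideal generated by the arrows. Let $e_i$ be the idempotent and $S_i$ the simple $A$-module at the vertex $i$.

\begin{Cor}\label{cycles}
The quiver $\Gamma_T$ has no loops. If $\Ext^2_A(S_i,S_i)=0$ for all $i$, then it has no $2$-cycles.
\end{Cor}

\begin{proof}
Let $w$ be an oriented cycle of positive length. Let $t_w$ be the linear form on $K\Gamma_T$ which is $1$ on the rotations of $w$ and $0$ on all other paths. It vanishes on commutators. It cannot vanish on $I$, for then it would define a form on $A/[A,A]$ which is non-zero on $w\in\rad A$. Since $I\subseteq J^2$, the cycle $w$ is not a loop.

The projective cover of $\rad(Ae_i)=Je_i/Ie_i$ is $Je_i/IJe_i$. So the second syzygy of $S_i$ is $Ie_i/IJe_i$, with top $Ie_i/(IJ+JI)e_i$. If $\Ext^2_A(S_i,S_i)=0$, it follows that $e_iIe_i\subseteq IJ+JI\subseteq J^3$. If this holds for all $i$ and $w$ has length two, then $t_w(I)=0$, which is impossible.
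\end{proof}

\section{Mutations of rigid modules}\label{exchange}

Write $X^\vee=\Hom(X,T)$. This functor is a duality from $\add(T)$ to the projective $A$-modules, and $T_i^\vee=Ae_i$.

\begin{Prop}\label{mutation}
Let $T_k$ be non-projective. Then $\mu_k(T)$ is basic maximal rigid, $\mu_k\mu_k(T)\cong T$, and $\dim\Ext^1(T_k^*,T_k)=1$. There are non-split sequences
\begin{equation}\label{exch}
0\to T_k\to T_k^+\to T_k^*\to0,\qquad 0\to T_k^*\to T_k^-\to T_k\to0
\end{equation}
with $T_k^\pm\in\add(T/T_k)$. The multiplicity of $T_i$ in $T_k^+$ is the number of arrows $k\to i$, and its multiplicity in $T_k^-$ is the number of arrows $i\to k$. The module $S_k$ has a projective resolution
\begin{equation}\label{res}
0\to T_k^\vee\to(T_k^-)^\vee\to(T_k^+)^\vee\to T_k^\vee\to S_k\to0.
\end{equation}
\end{Prop}

\begin{proof}
Put $X=T_k$, $R=T/X$ and $Y=T_k^*$, and let $f\colon X\to X^+$ be the minimal left $\add(R)$-approximation with cokernel $Y$. It is injective because $\la\in\add(R)$. As there is no loop at $k$, every radical map $X\to T$ factors through $\add(R)$, hence through $f$. So the image of $f^\vee$ is $\rad X^\vee$, and the exact sequence
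\begin{equation}\label{firsthalf}
0\to Y^\vee\to(X^+)^\vee\to X^\vee\to\Ext^1(Y,T)\to0
\end{equation}
shows that $\Ext^1(Y,T)\cong S_k$. In other words, $\Ext^1(Y,R)=0$ and $\dim\Ext^1(Y,X)=1$.

Every map $X\to Y$ lifts to $X^+$, because $X$ is rigid, and so it factors through $f$. Hence $\Ext^1(Y,Y)$ embeds into $\Ext^1(X^+,Y)=0$. Next write $Y=Y_1\oplus Y_2$ with $Y_1$ indecomposable and $\Ext^1(Y_2,X)=0$. Then $0\to Y_2$ is a direct summand of the map $f$, so $Y_2=0$ by minimality. Since $Y\notin\add(T)$, the module $R\oplus Y$ is basic rigid with $r$ summands. It is therefore maximal.

Choose a non-split sequence $0\to Y\to X^-\to X\to0$. The connecting maps from $\End(X)$ and from $\End(Y)$ to the one-dimensional space $\Ext^1(X,Y)$ are surjective. Since $X$ and $Y$ are rigid, we get
\[
\Ext^1(X,X^-)=0=\Ext^1(X^-,Y).
\]
Also $\Ext^1(R,X^-)=0$, as this holds for both end terms. Thus $X^-\in\add(T)$. It has no summand $X$, because $\Ext^1(X,Y)\neq0$.

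The maps $Y\to X^-$ and $X^-\to X$ are a left and a right $\add(R)$-approximation, since $\Ext^1(X,R)=0=\Ext^1(R,Y)$. They are minimal, since the sequence is non-split with indecomposable ends. In particular $\mu_k\mu_k(T)\cong T$. In the absence of a loop, the minimal approximations $X\to X^+$ and $X^-\to X$ are the minimal left and right almost split maps in $\add(T)$, so their multiplicities count arrows. Finally, splicing \eqref{firsthalf} with the exact sequence $0\to X^\vee\to(X^-)^\vee\to Y^\vee\to0$ gives \eqref{res}.
\end{proof}

\section{Endomorphism algebras}\label{endo}

We now finish the proof of Theorem \ref{main1}. Loops were excluded in Corollary \ref{cycles}.

\subsection{No $2$-cycles}
By Corollary \ref{cycles}, it suffices to find for each $i$ a projective resolution of $S_i$ whose term of degree two has no summand $T_i^\vee$. If $T_i$ is non-projective, take \eqref{res}.

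If $T_i=P$ is projective, then it is also injective, so the radical maps $P\to T$ are those which kill its simple socle. Thus $\rad P^\vee=(P/\soc P)^\vee$, and a coresolution \eqref{cores} of $P/\soc P$ yields a projective resolution
\[
0\to(T'')^\vee\to(T')^\vee\to P^\vee\to S_i\to0.
\]
Projective summands of $T''$ split off from $T'\to T''$ and can be cancelled. So we may assume that $P$ is not a summand of $T''$.

\subsection{No sinks or sources}
Each $T_i$ has a non-zero map to some indecomposable projective module not isomorphic to $T_i$, and a non-zero map from some such module. For non-projective $T_i$, use its injective hull and its projective cover. For projective $T_i$, use the projective module at a neighbouring vertex of $Q$. Hence some arrow of $\Gamma_T$ starts at $i$ and some arrow ends at $i$.

\subsection{Homological dimensions}
Applying $(-)^\vee$ to \eqref{cores} shows that every $X^\vee$ has projective dimension at most one. Every $A$-module is the cokernel of $f^\vee$ for some map $f$ in $\add(T)$, and the kernel of $f^\vee$ is $(\Coker f)^\vee$. So $\gldim A\le3$.

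Let $P_2\to P_1\to P_0\to T\to0$ be the beginning of a projective resolution. Since $T$ is rigid,
\[
0\to A\to P_0^\vee\to P_1^\vee\to P_2^\vee
\]
is exact. Each $P_j^\vee$ is projective. It is also injective, being the $K$-dual of $\Hom(T,\nu P_j)$, where $\nu$ is the Nakayama functor and $\nu P_j\in\add(T)$. So $\domdim A\ge3$.

If either inequality were strict, the minimal injective resolution of $A$ would be finite and consist of projective modules, so it would split. Then $A$ would be selfinjective of finite global dimension, hence semisimple. But $\Gamma_T$ has arrows. This proves Theorem \ref{main1}.\qed

\section{Mutation of matrices as a change of basis}\label{matrices}

\subsection{Proof of Theorem \ref{main2}}
By Proposition \ref{mutation}, only the matrix identity remains. For $j\le r-n$ put
\[
\beta_j=[T_j^+]-[T_j^-]=\sum_ib_{ij}[T_i]\in G.
\]
By \eqref{form} we have $\bil{[X],[Y]}=\dim\Hom(X,Y)$ for $X,Y\in\add(T)$. Counting dimensions at the vertex $i$ in the resolution \eqref{res} of $S_j$ gives
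\begin{equation}\label{dual}
\bil{\beta_j,[T_i]}=-\delta_{ij}\qquad(1\le i\le r).
\end{equation}
The Gram matrix of the form in the basis $([T_i])$ is the Cartan matrix of $A$, which is invertible because $\gldim A<\infty$. So \eqref{dual} determines $\beta_j$. The same holds for the vectors $\beta_j^*$ and the matrix $(b_{ij}^*)$ of $\mu_k(T)$, with the same group $G$ and the same form.

Since $\dim\Ext^1(T_k^*,T_k)=1$, formula \eqref{sum} shows that one of the sequences \eqref{exch} is $Q$-split. As $\Gamma_T$ has no $2$-cycles, there is thus a sign $\varepsilon$ such that
\begin{equation}\label{basis}
[T_k]+[T_k^*]=[T_k^\varepsilon]=\sum_{i\ne k}c_i[T_i],
\qquad c_i=\tfrac12\bigl(|b_{ik}|+\varepsilon b_{ik}\bigr).
\end{equation}
By \eqref{dual} and \eqref{basis}, we have $\bil{\beta_k,[T_k^*]}=1$, and $\bil{\beta_j,[T_k^*]}=-c_j$ for $j\neq k$. Comparing with \eqref{dual} for $\mu_k(T)$, we find
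\[
\beta_k^*=-\beta_k,\qquad \beta_j^*=\beta_j+c_j\beta_k\quad(j\ne k).
\]
Expand these vectors in the basis of $\mu_k(T)$, using \eqref{basis} and $b_{kk}=0$. We get $b^*_{ij}=-b_{ij}$ if $k\in\{i,j\}$, and
\[
b_{ij}^*=b_{ij}+c_jb_{ik}+c_ib_{kj}
\]
otherwise. Since $b_{jk}=-b_{kj}$, the terms containing $\varepsilon$ cancel, and \eqref{FZrule} remains.\qed

\subsection{Example}
Let $Q$ be $1\to2$, with simple modules $L_1,L_2$ and projective $\la$-modules $P_1,P_2$. The module $T=L_1\oplus P_1\oplus P_2$ is maximal rigid, and $\Gamma_T$ is the triangle $L_1\to P_2\to P_1\to L_1$. The exchange sequences are
\[
0\to L_1\to P_2\to L_2\to0,\qquad 0\to L_2\to P_1\to L_1\to0.
\]
Only the first is $Q$-split, so \eqref{basis} reads $[L_1]+[L_2]=[P_2]$. The vector $\beta_1=[P_2]-[P_1]$ pairs to $-1$ with $[L_1]$, to $1$ with $[L_2]$, and to $0$ with both projectives. Hence $\beta_1^*=-\beta_1$.

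\section{Application to cluster algebras}\label{cluster}

\subsection{}
Let $K=\C$. We use the following published results.
\begin{itemize}
\item[(a)] Let $Z$ be an irreducible component of the variety of $\la$-modules with a given dimension vector. Then $X\mapsto\varphi_X$ takes a constant value $\rho_Z$ on a dense open subset of $Z$, and $Z\mapsto\rho_Z$ is a bijection from the set of all such components onto $\SB^*$ \cite{Lu}, \cite{GLS1}.
\item[(b)] A rigid module has an open orbit in its module variety (Voigt's lemma, see \cite[1.1]{Ga2}).
\item[(c)] We have $\varphi_X\varphi_Y=\varphi_{X\oplus Y}$ \cite[Lemma 7.3]{GLS1}. If $\dim\Ext^1(X,Y)=1$, and $U,V$ are the middle terms of non-split extensions in the two directions, then $\varphi_X\varphi_Y=\varphi_U+\varphi_V$ \cite[Theorem 2]{GLS3}.
\item[(d)] There is a basic complete rigid module $T_Q$ such that $(\xb(T_Q),B(T_Q)^\circ)$ is an initial seed of the cluster structure of $\C[N]$ coming from \cite{BFZ}, see \cite[Theorems 1 and 2]{GLS2}.
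\end{itemize}

\subsection{Proof of Corollary \ref{main3}}
By (c), Proposition \ref{mutation} and the absence of $2$-cycles,
\[
\varphi_{T_k}\varphi_{T_k^*}=\prod_{b_{ik}>0}\varphi_{T_i}^{b_{ik}}+\prod_{b_{ik}<0}\varphi_{T_i}^{-b_{ik}}.
\]
This is the exchange relation. Together with Theorem \ref{main2}, it shows that $T\mapsto(\xb(T),B(T)^\circ)$ commutes with mutation. By (d), it maps the vertices of $\mathcal T^\circ$ onto the seeds of $\C[N]$, which are taken up to relabelling.

If $X$ is rigid, then by (a) and (b) its orbit is open and dense in a component $Z$, and $\varphi_X=\rho_Z\in\SB^*$. A component contains at most one dense orbit, so $\varphi_X$ determines $X$ among rigid modules. Since $\varphi_T$ is the product of the entries of $\xb(T)$, our map is injective. It is therefore an isomorphism of graphs. Finally, a cluster monomial $\prod_i\varphi_{T_i}^{a_i}$ equals $\varphi_X$ for the rigid module $X=\bigoplus_iT_i^{a_i}$, so it lies in $\SB^*$.\qed

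\end{document}
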